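\documentclass[a4paper,UKenglish,cleveref,numberwithinsect]{lipics-v2021}
\hideLIPIcs
\nolinenumbers
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\numberwithin{equation}{section}

\newcommand{\defemph}[1]{\textbf{\emph{#1}}}
\newcommand{\defeq}{\mathrel{{:}{=}}}
\newcommand{\Prop}{\mathsf{Prop}}
\newcommand{\Type}{\mathsf{Type}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\PCont}{\mathsf{PCont}_{\leq}}
\newcommand{\lthen}{\Rightarrow}
\newcommand{\liff}{\Leftrightarrow}
\newcommand{\rto}{\Rrightarrow}
\newcommand{\all}[1]{\forall #1.\,}
\newcommand{\some}[1]{\exists #1.\,}
\newcommand{\lam}[1]{\lambda #1.\,}
\newcommand{\oracle}[1]{\mathsf{o}_{#1}}
\newcommand{\dense}[1]{\mathsf{p}_{#1}}
\newcommand{\prf}{\mathsf{prf}}
\newcommand{\ask}{\mathsf{ask}}
\newcommand{\ret}{\mathsf{ret}}
\newcommand{\leaf}{\mathsf{leaf}}
\newcommand{\node}{\mathsf{node}}
\newcommand{\bind}{\mathsf{bind}}
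\newcommand{\equi}{\mathsf{equi}}
\newcommand{\shfy}{\mathsf{shfy}\,}
\newcommand{\Tree}{\mathcal{T}}
\newcommand{\ETree}{\mathcal{E}}
\newcommand{\pca}{\mathbb{A}}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\Oracle}[1]{\mathcal{O}_{#1}}
\newcommand{\pair}[1]{\langle #1 \rangle}

\title{Oracle modalities and their sheaves by orthogonality}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Type theory}
\keywords{oracle modality, sheaf, orthogonality, equifoliate tree}

\begin{document}
\maketitle

\begin{abstract}
Ahman and Bauer proved that modalities are an adjoint retract of propositional containers, so that each modality comes from an oracle, and that its sheaves are the algebras for that oracle. We give a simpler proof. Written in terms of one orthogonality relation, the definition of a modality and the rules of an oracle modality nearly coincide. One passes from the rules to the definition by modus ponens, and back by a tautology. The description of sheaves is then an instance of the same rules, whose premise is checked with one commuting square. We also show that a tree is equifoliate exactly when it modally has a member, which yields the three theorems on equifoliate trees without further induction. All statements retain their original generality.
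\end{abstract}

\section{Introduction}
\label{sec:introduction}

A modality weakens the notion of truth, and an oracle strengthens our means of establishing it. Danel Ahman and Andrej Bauer~\cite{AB} showed that these amount to the same thing. Their main result has two parts. The first is an adjoint retraction between propositional containers and modalities~\cite[Thm.~3.15]{AB}, by which every modality is induced by an oracle. The second identifies the sheaves for such a modality with the types in which oracle queries can be eliminated~\cite[Thm.~4.2]{AB}.

We prove both by asking when a query is of no help in reaching a goal, in which case we call the two \emph{orthogonal}. The induction principle of an oracle modality says that a proposition orthogonal to the queries is orthogonal to all dense propositions. In \cref{sec:modalities} we observe that this principle is a tautology when the queries \emph{are} the dense propositions. Thus a modality already obeys the rules of an oracle modality, and the retraction needs no separate argument. The adjunction is a cycle of three implications.

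In \cref{sec:sheaves} we read the theorem on sheaves as the same principle with ``type'' in place of ``proposition''. Since orthogonality to a type is itself a proposition, the principle implies its own extension. We then characterize equifoliate trees as those that modally have a member. This replaces the separate inductions by which they were shown to form a monad, to descend to the sheafification, and to cover it modally.

For completeness, \cref{sec:realizability} proves the remaining theorem of~\cite{AB}, on realizability toposes, by a known argument. No result of~\cite{AB} is used in any proof. Orthogonality is a classical tool of topos theory, and in \cref{sec:related} we explain what we owe to earlier work and which steps have been saved.

\section{Type-theoretic background}
\label{sec:background}

Our setting is that of~\cite{AB}: the Calculus of Inductive Constructions with an impredicative universe $\Prop$ containing the identity types, extended with function extensionality, propositional extensionality, uniqueness of proofs, and definite description.

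A map $f : X \to Y$ is \defemph{bijective} when $\all{y} \exists! x.\, f\,x = y$. This is a proposition, and by definite description it provides an inverse of~$f$. If $f_i : X_i \to Y_i$ is bijective for every $i : I$, then so is the product map $\prod_i X_i \to \prod_i Y_i$, as it can be inverted componentwise.

A \defemph{propositional container} is a predicate $P : A \to \Prop$. A morphism from~$P$ to $Q : B \to \Prop$ is a map $f : A \to B$ such that $\all{a} Q\,(f\,a) \lthen P\,a$. We write $P \leq Q$ when a morphism exists, and $\PCont$ for the resulting preorder.

Maps $\Prop \to \Prop$ are ordered by pointwise implication. Such a map~$j$ is \defemph{inflationary} if $s \lthen j\,s$ for all~$s$. It is a \defemph{modality} if in addition it is monotone, $(s \lthen t) \lthen (j\,s \lthen j\,t)$, and idempotent, $j\,(j\,s) \lthen j\,s$. The poset of modalities is~$\Mod$. For an inflationary map, the last two conditions amount to the usual Kleisli law
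\begin{equation}
  \label{eq:kleisli}
  \all{s, t} \; j\,s \lthen (s \lthen j\,t) \lthen j\,t.
\end{equation}
Indeed, monotonicity takes the premises to $j\,(j\,t)$, and idempotence takes that to $j\,t$. Conversely, \eqref{eq:kleisli} gives monotonicity because $t \lthen j\,t$, and idempotence at $s \defeq j\,t$.

\section{Oracle modalities}
\label{sec:modalities}

Think of $P : A \to \Prop$ as an oracle which responds to a query $a : A$ with a proof of $P\,a$. Its \defemph{oracle modality} takes $s : \Prop$ to the inductive proposition $\oracle{P}\,s$ with constructors
\[
  \prf : s \lthen \oracle{P}\,s,
  \qquad
  \ask : \all{a} (P\,a \lthen \oracle{P}\,s) \lthen \oracle{P}\,s,
\]
and the induction principle, for $r : \Prop$,
\begin{equation}
  \label{eq:induction}
  (\all{a} (P\,a \lthen r) \lthen r) \;\lthen\; \oracle{P}\,s \lthen (s \lthen r) \lthen r.
\end{equation}
One pattern occurs in the Kleisli law, in $\ask$, and twice in~\eqref{eq:induction}, so we give it a name. Define \defemph{orthogonality} by
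\[
  s \perp r \;\defeq\; ((s \lthen r) \lthen r)
  \qquad\text{and}\qquad
  P \perp r \;\defeq\; \all{a} (P\,a \perp r).
\]
If $s \perp r$ and $s \lthen t$, then $t \perp r$ by composition of implications. Therefore
\begin{equation}
  \label{eq:restrict}
  \text{if $P \leq Q$ and $Q \perp r$, then $P \perp r$.}
\end{equation}

For any map $m : \Prop \to \Prop$, let $\dense{m} : (\sum_{s : \Prop} m\,s) \to \Prop$ be the first projection. This is the container of \defemph{$m$-dense propositions}. Currying gives
\begin{equation}
  \label{eq:curry}
  \dense{m} \perp r \quad\liff\quad \all{s} \; m\,s \lthen (s \lthen r) \lthen r.
\end{equation}
We can now restate both definitions. By~\eqref{eq:kleisli}, an inflationary map~$m$ is a modality when
\begin{equation}
  \label{eq:M}\tag{M}
  \dense{m} \perp m\,t \quad\text{for all $t : \Prop$.}
\end{equation}
Say that $P$ \defemph{generates} $m$ when $m$ is inflationary and
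\begin{gather}
  \label{eq:A}\tag{A}
  P \perp m\,t \quad\text{for all $t : \Prop$,} \\
  \label{eq:I}\tag{I}
  P \perp r \;\lthen\; \dense{m} \perp r \quad\text{for all $r : \Prop$.}
\end{gather}
For $m = \oracle{P}$ these three conditions are $\prf$, $\ask$, and~\eqref{eq:induction}, so $P$ generates $\oracle{P}$ by definition. As with any inductive definition, the rules determine what is defined.

\begin{lemma}
  \label{lem:compare}
  If $P$ generates $m$, and $k$ is an inflationary map with $P \perp k\,t$ for all~$t$, then $m \leq k$. In particular, $\oracle{P}$ is the only map generated by~$P$.
\end{lemma}

\begin{proof}
  Condition~\eqref{eq:I} at $r \defeq k\,s$ gives $m\,s \lthen (s \lthen k\,s) \lthen k\,s$, and $k$ is inflationary. Two maps generated by~$P$ are thus below each other, hence equal by extensionality.
\end{proof}

\subsection{The adjoint retraction}

\begin{theorem}
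  \label{thm:main}
  Let $P : A \to \Prop$ be a predicate and $j$ a modality. Then $\oracle{P}$ is a modality, $\oracle{\dense{j}} = j$, and
  \[
    \oracle{P} \leq j
    \quad\liff\quad
    \all{a} j\,(P\,a)
    \quad\liff\quad
    P \leq \dense{j}.
  \]
  Thus $\oracle{} : \PCont \to \Mod$ has $\dense{}$ as a right adjoint and a section, and every modality is an oracle modality.
\end{theorem}

\begin{proof}
  Conditions \eqref{eq:A} and~\eqref{eq:I} give~\eqref{eq:M} by modus ponens, so $\oracle{P}$ is a modality.

  For the container $\dense{j}$ and the map~$j$, condition~\eqref{eq:A} is~\eqref{eq:M}, and condition~\eqref{eq:I} is the tautology $\dense{j} \perp r \lthen \dense{j} \perp r$. So $\dense{j}$ generates~$j$, that is, $j = \oracle{\dense{j}}$.

  If $\oracle{P} \leq j$ then $\all{a} j\,(P\,a)$, because $\ask\,a\,\prf$ proves $\oracle{P}\,(P\,a)$. If $u : \all{a} j\,(P\,a)$ then $a \mapsto (P\,a, u\,a)$ is a morphism from $P$ to~$\dense{j}$. If $P \leq \dense{j}$ then $P \perp j\,t$ for all~$t$ by \eqref{eq:M} and~\eqref{eq:restrict}, so $\oracle{P} \leq j$ by \cref{lem:compare}.
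\end{proof}

Functoriality needs no separate check, since the two maps of a Galois connection are always monotone. The middle condition shows that $\oracle{P}$ is the least modality making every $P\,a$ dense. It also shows that $\oracle{}$ takes sums of containers to suprema, because it holds for a sum precisely when it holds for each summand.

\section{Sheaves}
\label{sec:sheaves}

For a proposition~$s$ and a type~$X$, let $c_s : X \to (s \to X)$ send $x$ to the constant map at~$x$. We extend orthogonality to types by
\[
  s \perp X \;\defeq\; (\text{$c_s$ is bijective})
  \qquad\text{and}\qquad
  P \perp X \;\defeq\; \all{a} (P\,a \perp X).
\]
This agrees with the earlier definition, since a map between propositions is bijective exactly when the converse implication holds. Note that
\begin{equation}
  \label{eq:true}
  s \lthen (s \perp X),
\end{equation}
for by uniqueness of proofs, evaluation at $u : s$ is inverse to~$c_s$.

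A type $X$ is a \defemph{$j$-sheaf} when $\dense{j} \perp X$. The topos-theoretic definition asks that the map $(B \to X) \to \prod_{b} (Q\,b \to X)$ be bijective for every $Q : B \to \Prop$ with $j$-dense values. It is equivalent to ours, because that map is the product of the maps $c_{Q\,b}$, and $B$ may be a singleton.

\begin{lemma}
  \label{lem:square}
  For all propositions $p$ and $s$, if $p \perp X$ then $p \perp (s \perp X)$.
\end{lemma}

\begin{proof}
  Assume $p \perp X$ and $p \lthen (s \perp X)$. We must show that $c_s$ is bijective. The square
  \[
    \xymatrix@C=4em{
      X \ar[r]^-{c_s} \ar[d]_{c_p} & (s \to X) \ar[d]^{\varphi} \\
      (p \to X) \ar[r]_-{\psi} & (p \to s \to X)
    }
  \]
  commutes, where $\varphi\,h\,u\,v \defeq h\,v$ and $\psi\,g\,u\,v \defeq g\,u$. The map $c_p$ is bijective by assumption. So is $\varphi$, which up to the order of arguments is a product of copies of~$c_p$ indexed by $v : s$. The map $\psi$ is a product of copies of~$c_s$ indexed by $u : p$, and each copy is bijective because its index proves~$p$. Hence $c_s = \varphi^{-1} \circ \psi \circ c_p$ is bijective.
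\end{proof}

\begin{theorem}
  \label{thm:sheaf}
  Given $P : A \to \Prop$, a type $X$ is an $\oracle{P}$-sheaf exactly when $P \perp X$, that is, when:
  \begin{enumerate}
  \item there is a \defemph{structure map} $d : \prod_{a : A} ((P\,a \to X) \to X)$,
  \item it satisfies $d\,a\,h = h\,u$ whenever $u : P\,a$, and
  \item $P \perp (x = y)$ for all $x, y : X$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  A sheaf satisfies $P \perp X$ because each $P\,a$ is $\oracle{P}$-dense. Conversely, suppose $P \perp X$ and $\oracle{P}\,s$, and let $r \defeq (s \perp X)$. \Cref{lem:square} gives $P \perp r$, so~\eqref{eq:I} gives $(s \lthen r) \lthen r$, and $r$ follows by~\eqref{eq:true}.

  The listed conditions spell out $P \perp X$. By function extensionality, the first two say that $d\,a$ is a section of $c_{P\,a}$, and the third says that each $c_{P\,a}$ is injective.
\end{proof}

This completes the proof of the main result. We turn to the description of sheafification by trees.

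\subsection{Sheafification}
\label{sec:sheafification}

Fix $P : A \to \Prop$ and write $j \defeq \oracle{P}$. Call $r : \Prop$ \defemph{stable} when $P \perp r$. Every $j\,t$ is stable by~\eqref{eq:A}, and equality in a sheaf is stable by \cref{thm:sheaf}. If each $r_i$ is stable then so is $\all{i} r_i$, since $P\,a \lthen \all{i} r_i$ yields $P\,a \lthen r_i$ and hence~$r_i$. Likewise, conjunctions, implications, and equivalences of stable propositions are stable. We shall repeatedly use the following rule, whose halves are the definition of stability and~\eqref{eq:I}:
\begin{quote}
  \emph{When the goal is stable, we may assume any $P\,a$, and we may assume $s$ if we know $j\,s$.}
\end{quote}

A \defemph{sheafification} of~$X$ is a sheaf $\shfy X$ with a map $\ret : X \to \shfy X$, along which every map from~$X$ to a sheaf extends uniquely. We write $\ask$ for its structure map. In view of \cref{thm:sheaf}, these are the defining properties of the quotient-inductive type in~\cite[Def.~4.11]{AB}. We use nothing else about it, so any other construction, such as~\cite[\S V.3]{MM}, serves equally well.

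\begin{lemma}
  \label{lem:cover}
  Every $w : \shfy X$ satisfies $j\,(\some{x} \ret\,x = w)$.
\end{lemma}

\begin{proof}
  Let $D$ be the subtype of such~$w$. If $\kappa : P\,a \to \shfy X$ takes values in~$D$, then $\ask\,a\,\kappa$ lies in~$D$: the claim is stable, and given $u : P\,a$ we have $\ask\,a\,\kappa = \kappa\,u$. Thus $D$ inherits the conditions of \cref{thm:sheaf}, and $\ret : X \to D$ extends to $\shfy X \to D$. By uniqueness of extensions, this map followed by the inclusion is the identity.
\end{proof}

The theorem on trees refers to a \defemph{membership} relation between $x : X$ and $w : \shfy X$, specified by
\begin{equation}
  \label{eq:member}
  x \in \ret\,y \;\liff\; j\,(x = y),
  \qquad
  x \in \ask\,a\,\kappa \;\liff\; \all{u} x \in \kappa\,u.
\end{equation}
Any such relation is stable, because $w = \ask\,a\,(\lam{u} w)$ gives $x \in w \liff (P\,a \lthen x \in w)$. There is exactly one. Indeed, the type of stable propositions is a sheaf with structure map $d\,a\,h \defeq \all{u} h\,u$. The second condition of \cref{thm:sheaf} holds by uniqueness of proofs, and the third because equivalences of stable propositions are stable. So $\lam{y} j\,(x = y)$ extends uniquely to a stable predicate on $\shfy X$. The extension satisfies the second clause of~\eqref{eq:member}, as that clause is stable and holds when $P\,a$ does.

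\subsection{Equifoliate trees have members}
\label{sec:trees}

Let $Q : A \to \Type$ be an arbitrary container, and take $P$ to be its truncation, $P\,a \defeq \some{u : Q\,a} \top$. A stable proposition~$r$ is then equivalent to $\all{u : Q\,a} r$, for every $a : A$.

The type $\Tree X$ of \defemph{trees} is generated by $\leaf\,x$, for $x : X$, and $\node\,a\,\kappa$, for $a : A$ and $\kappa : Q\,a \to \Tree X$. Trees form a monad with unit $\leaf$, in which $\bind\,f\,t$ replaces each $\leaf\,x$ of~$t$ by $f\,x$. Following~\cite{AB}, define \defemph{membership} and being \defemph{equifoliate} by
\begin{align*}
  x \in \leaf\,y &\;\liff\; j\,(x = y), \\
  x \in \node\,a\,\kappa &\;\liff\; \all{u} x \in \kappa\,u, \\
  \equi\,(\leaf\,y) &\;\liff\; \top, \\
  \equi\,(\node\,a\,\kappa) &\;\liff\; (\all{u} \equi\,(\kappa\,u)) \land (\all{y, u, v} y \in \kappa\,u \lthen y \in \kappa\,v).
\end{align*}
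Let $\ETree X$ be the subtype of equifoliate trees. Membership is stable, by induction on the tree, as it is built from values of~$j$ by universal quantification.

As far as membership can tell, a tree with a member~$x$ behaves like $\leaf\,x$.

\begin{lemma}
  \label{lem:like-leaf}
  If $x \in t$, then $y \in \bind\,f\,t \liff y \in f\,x$ for all $f : X \to \Tree Y$ and $y : Y$. In particular, $y \in t \liff j\,(y = x)$ for all $y : X$.
\end{lemma}

\begin{proof}
  We use induction on~$t$. If $t = \leaf\,z$ then $j\,(x = z)$. The goal is stable, so we may assume $x = z$, and the two sides coincide. If $t = \node\,a\,\kappa$ then $x$ is a member of every $\kappa\,u$, so
  \[
    y \in \bind\,f\,t
    \;\liff\; (\all{u} y \in \bind\,f\,(\kappa\,u))
    \;\liff\; (\all{u : Q\,a} y \in f\,x)
    \;\liff\; y \in f\,x.
  \]
  For the last claim take $f \defeq \leaf$.
\end{proof}

\begin{proposition}
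  \label{prop:equi}
  A tree $t$ is equifoliate if, and only if, $j\,(\some{x} x \in t)$.
\end{proposition}

\begin{proof}
  We use induction on~$t$. Both sides hold for a leaf, so let $t = \node\,a\,\kappa$.

  Suppose $t$ is equifoliate. The goal is stable, so we may assume some $u : Q\,a$ and, by the induction hypothesis, some $x \in \kappa\,u$. Then $x \in \kappa\,v$ for all~$v$, which is to say $x \in t$.

  Suppose $j\,(\some{x} x \in t)$. A member of~$t$ is a member of each $\kappa\,u$, so each $\kappa\,u$ is equifoliate by monotonicity of~$j$ and the induction hypothesis. The other conjunct of $\equi\,t$ is stable, so we may assume $x \in t$. By \cref{lem:like-leaf}, both $y \in \kappa\,u$ and $y \in \kappa\,v$ are then equivalent to $j\,(y = x)$.
\end{proof}

Hence, when the goal is stable, we may pick a member of any equifoliate tree. This is all that is needed for~\cite[Thms.~4.20--4.22]{AB}.

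\begin{theorem}
  \label{thm:trees}
  For every container $Q : A \to \Type$:
  \begin{enumerate}
  \item the monad $\Tree$ restricts to $\ETree$,
  \item there is $\delta : \ETree X \to \shfy X$ such that $x \in t \liff x \in \delta\,t$ for all $x$ and~$t$, and
  \item every $w : \shfy X$ satisfies $j\,(\some{t : \ETree X} \delta\,t = w)$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  (1) Leaves are equifoliate. Given $t : \ETree X$ and $f : X \to \ETree Y$, by \cref{prop:equi} we need the stable statement $j\,(\some{y} y \in \bind\,f\,t)$. Pick $x \in t$ and $y \in f\,x$, and apply \cref{lem:like-leaf}.

  (2) Given $t : \ETree X$, the proposition $s \defeq \some{x} x \in t$ is $j$-dense. Any two members $x, y$ of~$t$ satisfy $j\,(y = x)$ by \cref{lem:like-leaf}, whence $\ret\,y = \ret\,x$ by stability. Definite description therefore gives $h : s \to \shfy X$ whose value is $\ret\,x$ for every $x \in t$. Put $\delta\,t \defeq c_s^{-1}\,h$, so that
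  \begin{equation}
    \label{eq:delta}
    x \in t \;\lthen\; \delta\,t = \ret\,x.
  \end{equation}
  To prove the stable statement $x \in t \liff x \in \delta\,t$, pick $z \in t$. Both sides are equivalent to $j\,(x = z)$, the left by \cref{lem:like-leaf} and the right by \eqref{eq:delta} and~\eqref{eq:member}.

  (3) By~\eqref{eq:delta} we have $\delta\,(\leaf\,x) = \ret\,x$, so the claim follows from \cref{lem:cover}.
\end{proof}

\section{Realizability toposes}
\label{sec:realizability}

Consider the realizability topos over a partial combinatory algebra~$\pca$ relative to an elementary subalgebra~$\pca'$. We use the standard description of its logic~\cite{vO}. Truth values are subsets of~$\pca$, and $U \rto V$ is the set of those~$e$ for which $e\,a$ is defined and lies in~$V$ whenever $a \in U$. A family of truth values is \emph{valid} when a single element of~$\pca'$ belongs to all of them. Lawvere-Tierney topologies are represented by the maps $J : \pow\pca \to \pow\pca$ for which the modality axioms are valid. Two such maps $J$ and~$K$ represent the same topology when the families $J S \rto K S$ and $K S \rto J S$ are valid.

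Given $R \subseteq \pca \times \pow\pca$ and $S \subseteq \pca$, let $\Oracle{R} S$ be the least set containing
\begin{itemize}
\item $\pair{\overline{0}, a}$ whenever $a \in S$, and
\item $\pair{\overline{1}, \pair{b, c}}$ whenever $(b, \theta) \in R$ and $c \in \theta \rto \Oracle{R} S$.
\end{itemize}
Both descriptions in~\cite[Sec.~5]{AB} have this form. A predicate $P : X \to \pow\pca$ on a partitioned assembly $(X, \rho)$ gives $R = \{(\rho\,x, P\,x) \mid x \in X\}$, and an extended Weihrauch predicate $f : \pca \to \pow\pow\pca$ gives $R = \{(b, \theta) \mid \theta \in f\,b\}$. Every $R$ arises in both ways. For the first, take $X \defeq R$ with its two projections.

\begin{theorem}
  The Lawvere-Tierney topologies of a relative realizability topos are precisely those represented by the maps $\Oracle{R}$.
\end{theorem}

\begin{proof}
  The recursion theorem provides $F \in \pca'$ such that, for all $p, q \in \pca$, the element $e \defeq F\,p\,q$ is defined and
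  \[
    e\,\pair{\overline{0}, a} = p\,a,
    \qquad
    e\,\pair{\overline{1}, \pair{b, c}} = q\,b\,(\lam{d} e\,(c\,d)),
  \]
  whenever the right-hand sides are defined. It realizes the induction principle:
  \begin{equation}
    \label{eq:fold}
    \text{if $p \in S \rto T$, and $q\,b \in (\theta \rto T) \rto T$ for all $(b, \theta) \in R$, then $e \in \Oracle{R} S \rto T$.}
  \end{equation}
  Indeed, the set of those $z$ for which $e\,z$ is defined and lies in~$T$ is closed under the two clauses defining $\Oracle{R} S$.

  Let $p_0 \defeq \lam{a} \pair{\overline{0}, a}$ and $q_0 \defeq \lam{b\,c} \pair{\overline{1}, \pair{b, c}}$. Then $p_0$ realizes that $\Oracle{R}$ is inflationary, and by~\eqref{eq:fold} the term $\lam{z\,p} F\,p\,q_0\,z$ realizes~\eqref{eq:kleisli}. So $\Oracle{R}$ represents a topology.

  Conversely, let $J$ represent a topology, with $\eta \in \pca'$ realizing that it is inflationary and $\beta \in \pca'$ realizing~\eqref{eq:kleisli}. Put $R \defeq \{(b, \theta) \mid b \in J\,\theta\}$. For every~$S$ we have $F\,\eta\,\beta \in \Oracle{R} S \rto J S$ by~\eqref{eq:fold}, and $(\lam{b} q_0\,b\,p_0) \in J S \rto \Oracle{R} S$ by taking $\theta \defeq S$.
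\end{proof}

\section{Related work}
\label{sec:related}

The theorems proved here, the container $\dense{j}$, and the notion of an equifoliate tree are taken from Danel Ahman and Andrej Bauer~\cite{AB}. Their route to the adjoint retraction recasts $\oracle{P}$ as a least fixed point, verifies the modality axioms, proves minimality, and establishes two functoriality statements. It then proves the adjunction and the two inequalities of the retraction. The shortest account we know is a remark by Jean Abou Samra and David Madore~\cite[App.~A]{ASM}: a topology is tautologically the least one for which its own dense propositions are dense. The remark covers the retraction once $\oracle{P}$ is known to be the least modality making~$P$ dense. We place the tautology one step earlier, in the induction principle. What is left of the preparatory work is one modus ponens and the substitution in \cref{lem:compare}. The original proof was already short, so here the saving is modest.

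The saving is larger for sheaves. The proof in~\cite{AB} uses one induction for a unique-existence statement, whose details are left to a formalization, and another for equality. We use \cref{lem:square} and one instance of~\eqref{eq:I}. For equifoliate trees, four lemmas and three theorems are each proved there by induction, three of them over the quotient-inductive type. Here, apart from stability of membership, only \cref{lem:like-leaf,prop:equi} use induction, and sheafification enters through its universal property alone. We have not found \cref{prop:equi} in the literature.

Our tools have a long history. The relation $(s \lthen r) \lthen r$ underlies Andr\'e Joyal's construction of the least topology making a given monomorphism dense, see Peter Johnstone~\cite[\S A4.5]{Elephant}. \Cref{lem:square} and~\eqref{eq:true} say that $s \mapsto (s \perp X)$ is a modality, necessarily the largest one for which $X$ is a sheaf. The existence of this topology is classical, see Robert Par\'e~\cite{Pare} and, for a recent treatment, Jens Hemelaer~\cite{Hemelaer}. The types satisfying $P \perp X$ are the null types of Egbert Rijke, Michael Shulman, and Bas Spitters~\cite{RSS}, who relate them to sheaves through nullification, a higher inductive type that \cref{thm:sheaf} does not require. Andrew Swan~\cite{Swan} applied nullification to oracles. Our definition of~$\delta$ by extension along a dense proposition parallels his treatment of $\neg\neg$-sheafification, and \cref{prop:equi} is modelled on Barbara Veit's description of sheafification by modal singletons~\cite{Veit}.

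We claim no novelty for the argument in \cref{sec:realizability}. For the effective topos, the coding of trees goes back to Andrew Pitts~\cite{Pitts}. The recursion and the relation $b \in J\,\theta$ appear in the work of Sori Lee and Jaap van Oosten~\cite[Sec.~2]{LvO}, which Takayuki Kihara~\cite{Kihara} recast in terms of games. A direct argument of the same kind is given in~\cite[App.~A]{ASM}.

\section{Conclusion}
\label{sec:conclusion}

The correspondence between oracles, modalities, and sheaves rests on one implication: whatever is orthogonal to the queries is orthogonal to all dense propositions. For propositions it is the induction principle of the oracle modality. For the container of dense propositions it is a tautology, which gives the retraction. For types it follows from the case of propositions and describes the sheaves.

\paragraph*{Formalization}
The proofs in this paper have not been checked in a proof assistant.

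\end{document}
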